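\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,geometry,cite}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\Large A Short Proof of the Bounds on\\ Exponential Domination in Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-20mm}

\begin{abstract}
Bessy, Ochem, and Rautenbach [Exponential domination in subcubic graphs, Electron. J. Combin. 23 (2016) \#P4.42]
proved that the exponential domination number of a connected subcubic graph $G$ of order $n$ satisfies
$$\frac{n}{6\log_2(n+2)+4}\leq \gamma_e(G)\leq \frac{n+2}{3}.$$
This note gives a direct proof of both inequalities.
For the upper bound, we orient edges of a spanning tree according to the orders of its subtrees modulo $3$,
and take the vertices whose out-degree is at most their in-degree.
No reductions or auxiliary lemmas are needed.
The lower bound comes from a harmonic sum,
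which also improves the denominator to $6\ln\left(\frac{n+2}{2}\right)$.
\end{abstract}

{\small
\begin{tabular}{lp{11cm}}
\textbf{Keywords:} & exponential domination, subcubic graph, orientation\\
\textbf{MSC2020:} & 05C69
\end{tabular}
}

\section{Introduction}

All graphs in this note are finite and simple, and have at least one vertex.
A graph is {\it subcubic} if none of its vertices has more than three neighbors.
The distance between $u$ and $v$ in a graph $G$ is written ${\rm dist}_G(u,v)$.

In exponential domination, which is due to Dankelmann et al.~\cite{ddems},
the influence of a chosen vertex is halved at each step and cannot pass through other chosen vertices.
Formally, let $S\subseteq V(G)$.
For $u\in V(G)$ and $v\in S$, let ${\rm dist}_{(G,S)}(u,v)$ be the length of a shortest path from $u$ to $v$ in $G$
that meets $S$ only in $v$, or $\infty$ if there is none. With the convention $2^{-\infty}=0$, put
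$$w_{(G,S)}(u)=\sum_{v\in S}2^{1-{\rm dist}_{(G,S)}(u,v)}.$$
The set $S$ is an {\it exponential dominating set} if $w_{(G,S)}(u)\geq 1$ for all $u\in V(G)$.
For $u\in S$ the sum equals $2$, so only the vertices outside $S$ have to be checked.
The smallest size of such a set is the {\it exponential domination number} $\gamma_e(G)$.

Dankelmann et al.~showed $\gamma_e(G)\leq \frac{2}{5}(n+2)$ for all connected graphs $G$ of order $n$.
In the subcubic case much more is known.

\begin{theorem}[Bessy, Ochem, and Rautenbach \cite{bor}]\label{theorembor}
Every connected subcubic graph $G$ of order $n$ satisfies
$$\frac{n}{6\log_2(n+2)+4}\leq \gamma_e(G)\leq \frac{n+2}{3}.$$
\end{theorem}
The upper bound is attained by infinitely many trees \cite{bor,hjr}.
Its proof in \cite{bor} has three layers.
A first lemma bounds $w_{(G,S)}$ at vertices of degree at most $2$ and describes the case of equality.
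A second lemma uses this to justify four local reductions.
An induction then shows that, in a tree, one of the reductions always applies.
The lower bound is proved there by discarding the influence that travels farther than $\log_2|S|+2$,
double counting what remains, and using the upper bound to solve the resulting inequality for $|S|$.
Henning, J\"{a}ger, and Rautenbach \cite{hjr} later obtained a short linear programming proof of another result of \cite{bor},
the lower bound $\frac{n+2}{6}$ for subcubic trees, but they take the upper bound from \cite{bor}.
We know of no other proof of Theorem \ref{theorembor}.

We prove the following two statements from the definitions and independently of each other.

\begin{theorem}\label{theoremub}
Every connected subcubic graph of order $n$ has an exponential dominating set with at most $\frac{n+2}{3}$ vertices.
\end{theorem}

\begin{theorem}\label{theoremlb}
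Every subcubic graph $G$ of order $n$, connected or not, satisfies
$$\gamma_e(G)\geq \frac{n}{6\ln\left(\frac{n+2}{2}\right)}.$$
\end{theorem}
Since $0<\ln\left(\frac{n+2}{2}\right)<\log_2(n+2)$, they imply Theorem \ref{theorembor}.

The new idea is to read the set in Theorem \ref{theoremub} off a single partial orientation of a spanning tree.
Out-degree minus in-degree sums to zero over all vertices, which bounds the size of the set,
and following the arcs shows that the set dominates.
The tools themselves are familiar.
Prescribing out-degree minus in-degree modulo $3$ is standard in the theory of flows, see Jaeger et al.~\cite{jlpt}.
Passing to a spanning tree, and collecting influence from the leaves of a full binary tree (Kraft's equality), both occur in \cite{bor}.
Theorem \ref{theoremlb} follows the usual scheme of bounding the total influence of one vertex \cite{abcvy,dy,hjr},
and uses the same estimate for the size of a ball as \cite{bor}.
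Our only change there is to sum over the vertices by rank, which makes the truncation unnecessary.

Section \ref{secproofs} contains the two proofs, and Section \ref{secopen} discusses what they leave unanswered.

\section{Proofs of the results}\label{secproofs}

{\it Proof of Theorem \ref{theoremub}:}
Let $G$ be the graph, and let $T$ be a spanning tree of $G$ with an arbitrary root $r$.
Let $t(v)$ be the number of descendants of $v$, including $v$ itself.
For every vertex $v\neq r$, with parent $p$, we give the edge $vp$
\begin{center}
\begin{tabular}{ll}
the direction $v\to p$ & if $t(v)\equiv 1 \pmod 3$,\\
the direction $p\to v$ & if $t(v)\equiv -1 \pmod 3$,\\
no direction & if $t(v)\equiv 0 \pmod 3$.
\end{tabular}
\end{center}
Let $b(v)$ be the number of arcs leaving $v$ minus the number of arcs entering $v$, and let
$$S=\{ v\in V(G): b(v)\leq 0\}.$$

First we count $S$.
Modulo $3$, the edge $vp$ contributes $t(v)$ to $b(v)$ and $-t(v)$ to $b(p)$.
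Hence, for every $v\neq r$,
$$b(v)\equiv t(v)-\sum_{c\text{ child of }v}t(c)=1 \pmod 3.$$
As $T$ is subcubic, $|b(v)|\leq 3$ for all $v$.
So a vertex $v\neq r$ has $b(v)=-2$ if $v\in S$, and $b(v)=1$ otherwise.
Writing ${\bf 1}_S$ for the indicator function of $S$,
we see that $b(v)+3\cdot{\bf 1}_S(v)$ equals $1$ for $v\neq r$, and is at most $3$ for $v=r$.
Since $\sum_v b(v)=0$, summing over all vertices gives
$$3|S|\leq (n-1)+3=n+2.$$

Now let $u\notin S$. We show $w_{(G,S)}(u)\geq 1$.
Every vertex outside $S$ is left by more arcs than enter it.
Thus $u$ has an out-neighbor, and every vertex outside $S$ that is entered by an arc has at least two out-neighbors.
Send mass $1$ from $u$ to one of its out-neighbors.
Whenever mass arrives at a vertex outside $S$, pass it on in equal halves to two out-neighbors of that vertex.
No edge of the tree $T$ has both directions, so the mass always moves away from $u$.
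Therefore, no vertex is reached twice, and the process ends with the whole mass on $S$.
A vertex $v\in S$ that is reached holds mass $2^{1-\ell}$,
where $\ell$ is the length of the path from $u$ to $v$ in $T$.
This path meets $S$ only in $v$, so ${\rm dist}_{(G,S)}(u,v)\leq \ell$.
Hence $w_{(G,S)}(u)$ is at least the total mass, which is $1$. $\Box$

\medskip

\noindent Note that the proof constructs $S$ in linear time,
and that it applies to every graph with a subcubic spanning tree.

\medskip

\noindent {\it Proof of Theorem \ref{theoremlb}:}
Fix a vertex $v$, and let $d_1\leq d_2\leq \dots\leq d_n$ be the distances in $G$ from $v$ to the $n$ vertices.
At most $1+3(1+2+\dots+2^{d-1})=3\cdot 2^d-2$ vertices lie within distance $d$ of $v$.
Hence $i\leq 3\cdot 2^{d_i}-2$, that is, $2^{1-d_i}\leq \frac{6}{i+2}$, and this also holds if $d_i=\infty$.
It follows that
\begin{equation}\label{eharm}
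\sum_{u\in V(G)}2^{1-{\rm dist}_G(u,v)}\leq \sum_{i=1}^n\frac{6}{i+2}\leq \int_2^{n+2}\frac{6\,dx}{x}=6\ln\left(\frac{n+2}{2}\right).
\end{equation}
If $S$ is an exponential dominating set, then ${\rm dist}_{(G,S)}(u,v)\geq {\rm dist}_G(u,v)$ and (\ref{eharm}) give
$$n\leq \sum_{u\in V(G)}w_{(G,S)}(u)\leq \sum_{v\in S}\,\sum_{u\in V(G)}2^{1-{\rm dist}_G(u,v)}\leq 6\ln\left(\frac{n+2}{2}\right)|S|.\quad\Box$$

\medskip

\noindent Only ordinary distances occur in (\ref{eharm}).
If $x:V(G)\to[0,\infty)$ satisfies $\sum_v 2^{1-{\rm dist}_G(u,v)}x(v)\geq 1$ for all $u$,
then the same summation gives $n\leq 6\ln\left(\frac{n+2}{2}\right)\sum_v x(v)$.
So Theorem \ref{theoremlb} also holds for the fractional porous exponential domination number.
A bound of this kind is suggested in the arXiv version of \cite{hjr}.

\section{Open problems}\label{secopen}

Bessy et al.~\cite{bor} ask which graphs attain the upper bound in Theorem \ref{theorembor},
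and conjecture an answer for trees. We do not settle this.
Our proof gives a necessary condition:
in such a graph, the set $S$ must be a minimum exponential dominating set for every choice of the spanning tree and its root.

In the proof of Theorem \ref{theoremub}, the bound on the degrees is used only for counting $S$.
It cannot be dropped.
Indeed, subdivide each edge of $K_{1,4}$ once.
A set of at most three vertices misses one of the four legs, and the end of that leg then receives at most $\frac{3}{4}$.
So this tree has $\gamma_e\geq 4>\frac{9+2}{3}$.
The least constant $c$ such that $\gamma_e(G)\leq c(n+2)$ for all connected graphs
lies between $\frac{144}{377}$ and $\frac{43}{108}$ \cite{ddems,bor2},
and the upper estimate takes a long case analysis.
Is there an orientation or flow argument that determines $c$?

\end{document}
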